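\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}

\begin{document}

\title{Finite temperature fermionic charge and current densities\\
around a cosmic string for general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the thermal charge and current densities of a massive Dirac field around a straight cosmic string with magnetic flux, for all self-adjoint boundary conditions that are static and uniform along the string. The planar angle deficit, the flux and the chemical potential $\mu$ are arbitrary. When the conditions are not unique they form a four-parameter family, of which the usual regularity condition is one member. Several properties known for that member do not hold in general. The charge density need not vanish at $\mu=0$, its singularity on the string can be nonintegrable, and for $|\mu|$ below the mass it need not be suppressed at low temperatures. In addition to the azimuthal current, a current flows along the string. We show that the total current along the string is independent of the temperature and that its derivative with respect to $\mu$ is exactly $Ne/2\pi$, with $N=0,\pm1$, for any mass and any $\mu$. The integer $N$ is found explicitly for all boundary conditions, apart from the transition surface on which it jumps at half-integer flux. For half-integer flux, $N$ differs from zero on an open set of boundary conditions.
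\end{abstract}

\section{Introduction}

In 1989, de Sousa Gerbert, following his work with Jackiw, showed that the Dirac equation alone does not fix the motion of a fermion around an infinitely thin magnetic flux \cite{Sous89}. In one partial wave both radial solutions are normalizable, and a boundary condition has to be added. At about the same time it was found that a shrinking flux tube selects a condition which depends on the sign of the total flux \cite{Alfo89}. The boundary condition therefore carries information about the core that survives in the limit of zero thickness.

This is relevant for cosmic strings, whose exterior is a cone threaded by a gauge field flux and whose interior depends on the model \cite{Vile94}. The fermionic vacuum currents in this geometry were evaluated in \cite{Beze10b,Beze13}. Mohammadi, Bezerra de Mello and Saharian \cite{Moha15} obtained the charge and current densities at finite temperature and chemical potential. They found that the charge density is odd in the chemical potential and that the current is purely azimuthal. Their analysis was later carried over to two-dimensional cones \cite{Bell16} and to cones with a circular edge and bag boundary conditions \cite{Saha24}. In these works a particular condition is imposed at the apex, and in \cite{Moha15} the other conditions are mentioned but not treated.

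General conditions are best understood in 2+1 dimensions. There they form a one-parameter family, and the total charge of a vortex at finite temperature was found by Sitenko and Gorkavenko \cite{Site04}. In 3+1 dimensions the family is larger. A two-parameter family of Hamiltonians was constructed in \cite{Gavr04}. For an impenetrable string of finite radius, the general four-parameter condition was formulated in \cite{Site21}, where the vacuum magnetic field was studied for subfamilies selected by discrete symmetries. For massless fields, flux lines with conformal boundary conditions are being investigated as monodromy defects \cite{Bian21}. Chiral conditions, and their relation to chiral modes on the defect, are discussed in that setting in \cite{Cope26,Herz26,Zhon26}, and thermal averages for a scalar field are given in \cite{Arti26}. To our knowledge, the thermal densities of a Dirac field in 3+1 dimensions have not been obtained for the general condition.

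In the present paper we obtain them for the whole four-parameter family, with arbitrary mass, chemical potential, flux and angle deficit. We also derive an exact quantization rule for the total current along the string. It is known that the edge conductance of a gapped two-dimensional Dirac system can depend on the boundary condition \cite{Grub06,Jud24}, and that chiral modes in the core of a vortex carry a current \cite{Witt85}. The rule found here concerns a flux line with no internal modes. It holds at every temperature, and it remains valid when the bulk continuum is occupied or has no gap.

The plan of the paper is the following. Section \ref{sec:Modes} describes the boundary conditions and the corresponding resolvent. The charge density and the azimuthal current are evaluated in sections \ref{sec:Charge} and \ref{sec:Azim}, together with their asymptotics. Section \ref{sec:Axial} is devoted to the current along the string, which we call the axial current, and to its quantization. The results are collected in section \ref{sec:Conc}.

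\section{Geometry and the fermionic modes}
\label{sec:Modes}

We use the line element
\begin{equation}
ds^2=dt^2-dr^2-r^2d\phi^2-dz^2,\qquad 0\leqslant\phi\leqslant\phi_0=2\pi/q,\quad q\geqslant1 .
\end{equation}
The flux $\Phi$ enters through the constant component $A_2=-q\Phi/(2\pi)$ of the vector potential. As in \cite{Moha15}, we write $eA_2/q=n_0+\alpha_0$, with an integer $n_0$ and $|\alpha_0|\leqslant1/2$. The Dirac Hamiltonian for a field of mass $m\geqslant0$ reads
\begin{equation}
-iV_r\left(\partial_r+\frac{1-q}{2r}\right)-\frac{i}{r}V_\phi(\partial_\phi+ieA_2)-iV_z\partial_z+m\gamma^0 .
\end{equation}
It is convenient to take the matrices in the $2\times2$ block form
\begin{equation}
V_r=\begin{pmatrix}0&e^{-iq\phi}\\ e^{iq\phi}&0\end{pmatrix},\quad
V_\phi=\begin{pmatrix}0&-ie^{-iq\phi}\\ ie^{iq\phi}&0\end{pmatrix},\quad
V_z=\begin{pmatrix}\tau_1&0\\0&-\tau_1\end{pmatrix},
\end{equation}
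and $\gamma^0=\mathrm{diag}(\tau_3,-\tau_3)$, where $\tau_i$ are the Pauli matrices. This differs from the representation of \cite{Moha15} by a constant unitary transformation. The charge density and the physical components of the current are $e\psi^\dagger V_\nu\psi$, with $V_0=1$.

The partial waves are
\begin{equation}
\psi=\frac{e^{ikz+iq(j-n_0)\phi}}{\sqrt{2\pi\phi_0r}}
\begin{pmatrix}u(r)e^{-iq\phi/2}\\ iv(r)e^{iq\phi/2}\end{pmatrix},
\qquad j=\pm1/2,\pm3/2,\ldots, \label{modes}
\end{equation}
where $u$ and $v$ have two components each. On the pair $(u,v)$, with the measure $dr$, the Hamiltonian acts as
\begin{equation}
H=\begin{pmatrix}M&\partial_r+w_j/r\\ -\partial_r+w_j/r&-M\end{pmatrix},
\qquad M=m\tau_3+k\tau_1,\quad w_j=q(j+\alpha_0). \label{H}
\end{equation}
The map $(u,v)\to(\tau_2v,-\tau_2u)$ reverses the signs of $w_j$ and of the azimuthal current, and leaves the charge density and the axial current unchanged. Hence it suffices to consider $-1/2\leqslant\alpha_0\leqslant0$.

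Near the string the solutions behave as $u\sim r^{w_j}$ and $v\sim r^{-w_j}$. By Weyl's criterion \cite{Weid87}, no boundary condition is needed if $|w_j|\geqslant1/2$. For $2|\alpha_0|\leqslant1-1/q$ this is true for all $j$, and the results of \cite{Moha15} are the only possible ones. In what follows we assume that $2|\alpha_0|>1-1/q$. Then exactly one partial wave, $j=1/2$, needs a condition, and for it
\begin{equation}
w\equiv w_{1/2}=q(1/2-|\alpha_0|),\qquad 0\leqslant w<1/2 .
\end{equation}
The value $w=0$ corresponds to half-integer flux.

If $\psi=(u,v)$ and $H\psi$ are square integrable, the derivatives of $r^{-w}u$ and $r^wv$ are integrable at $r=0$. We can thus define two-component boundary values $\xi$ and $\eta$ by
\begin{equation}
\lim_{r\to0}r^{-w}u=2^{-w-1/2}\Gamma(1/2-w)\,\xi,\qquad
\lim_{r\to0}r^{w}v=2^{w-1/2}\Gamma(1/2+w)\,\eta .
\end{equation}
Integration by parts gives
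\begin{equation}
(\psi_1,H\psi_2)-(H\psi_1,\psi_2)=C(\eta_1^\dagger\xi_2-\xi_1^\dagger\eta_2),\qquad C=\frac{\pi}{2\cos(\pi w)} . \label{Green}
\end{equation}
The self-adjoint realizations of $H$ correspond to the two-dimensional subspaces of boundary values on which this form vanishes. These are given by $\xi+i\eta=U(\xi-i\eta)$ with $U\in U(2)$. We take $U$ independent of $k$, so that the condition is pointwise along the string.

Let $U=e^{i\theta}(t_0+i\sum_it_i\tau_i)$, with $t_0^2+\sum_it_i^2=1$, and put $\lambda_\pm=t_0\pm\cos\theta$, $\lambda_0=\sin\theta$, $\lambda_i=t_i$. For a $2\times2$ matrix $X$ we denote by $\tilde X=\tr X-X$ its adjugate. Multiplying $(1+U)\eta=i(1-U)\xi$ by the adjugates of $1\pm U$, we bring the condition to the form
\begin{equation}
\lambda_+\eta=L\xi,\qquad \tilde L\eta=\lambda_-\xi,\qquad L=\lambda_0+\sum_{i=1}^3\lambda_i\tau_i, \label{BC}
\end{equation}
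where
\begin{equation}
\lambda_+\lambda_-=\det L=\lambda_0^2-\lambda_1^2-\lambda_2^2-\lambda_3^2 . \label{quadric}
\end{equation}
Any nonzero real solution of (\ref{quadric}) defines a two-dimensional subspace through (\ref{BC}), and only the ratios of the parameters matter. Three cases will serve as examples.

The \emph{regular} condition $\eta=0$, for which only $\lambda_+$ is nonzero, is the one used in \cite{Moha15}. The \emph{irregular} condition $\xi=0$ has only $\lambda_-$ nonzero. These are the two conditions that can result from shrinking a smooth flux tube in flat space \cite{Alfo89}. The two \emph{chiral} conditions are
\begin{equation}
\lambda_0=1,\quad\lambda_1=-\chi,\quad\lambda_\pm=\lambda_2=\lambda_3=0,\qquad\chi=\pm1, \label{chiral}
\end{equation}
that is, $\tau_1\xi=\chi\xi$ and $\tau_1\eta=-\chi\eta$. Under a boost along the string, $(\lambda_0,\lambda_1)$ transforms as a vector and the other parameters are unchanged. The boost invariant conditions are therefore those with $\lambda_0=\lambda_1=0$ and the two chiral ones.

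For a general condition the modes include bound states, and instead of summing over modes we use the resolvent $G=(E-H)^{-1}$. We construct it by the standard method of Krein \cite{Albe88}. Let
\begin{equation}
\kappa=\sqrt{m^2+k^2-E^2},\quad\mathrm{Re}\,\kappa>0,\qquad
B=\frac{E+M}{\kappa},\qquad K_\pm=K_{1/2\pm w}(\kappa r),
\end{equation}
where $K_\nu$ is the MacDonald function. Note that $\det B=-1$. By the recurrence relations for $K_\nu$, the columns of the $4\times2$ matrix
\begin{equation}
Y(r)=\kappa^{w+1/2}\sqrt r\begin{pmatrix}K_-B\\ K_+\end{pmatrix} \label{Y}
\end{equation}
are the decaying solutions of $H\psi=E\psi$. Their boundary values are $\eta=1$ and $\xi=W\equiv\kappa^{2w}B$, and $Y^\dagger$ taken at $E^*$ equals $Y^T$ taken at $E$. Applying (\ref{Green}) to two such solutions, with equal or neighboring values of $E$ and $k$, we get
\begin{gather}
\mathrm{Im}\,E\int_0^\infty dr\,Y^\dagger Y=C\,\mathrm{Im}\,W, \label{ImW}\\
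\int_0^\infty dr\,Y^TY=C\,\partial_EW,\qquad
\int_0^\infty dr\,Y^TV_zY=-C\,\partial_kW . \label{dW}
\end{gather}

Let $G_{\rm reg}$ be the resolvent for the regular condition. For a square integrable $f$, the function $G_{\rm reg}f$ has boundary values $(\xi_f,0)$, and (\ref{Green}) gives $C\xi_f=-\int dr\,Y^Tf$. Define
\begin{align}
R&=\frac{\lambda_-\tilde W-L}{D}, \label{R}\\
D&=\lambda_+-\tr(LW)+\lambda_-\det W=\lambda_+-2\kappa^{2w-1}s-\lambda_-\kappa^{4w}, \label{D}
\end{align}
with $s=\lambda_0E+\lambda_1k+\lambda_3m$. The function $G_{\rm reg}f-YR\xi_f$ has the boundary values
\begin{equation}
\xi=D^{-1}(\lambda_+-\tilde L\tilde W)\xi_f,\qquad\eta=D^{-1}(L-\lambda_-\tilde W)\xi_f .
\end{equation}
These satisfy (\ref{BC}), because $L\tilde L=\lambda_+\lambda_-$. Hence the kernel of $\Delta G=G-G_{\rm reg}$ is
\begin{equation}
\Delta G(r,r')=C^{-1}Y(r)RY^T(r') . \label{DG}
\end{equation}
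This operator has rank at most two. The continuous spectrum is thus $|E|\geqslant\sqrt{m^2+k^2}$ for all conditions, and the bound states in the gap are located at the zeros of $D$.

We will need two properties of $D$ and $R$ for $\mathrm{Im}\,E>0$. Keeping only the lower block of $Y$ and the range $|\kappa|r<1$ in (\ref{ImW}), we find $\mathrm{Im}\,W\geqslant c_0|\kappa|^{2w-1}\mathrm{Im}\,E$, with a constant $c_0>0$ depending only on $w$. For $\lambda_-\neq0$ one has
\begin{equation}
R=X^{-1},\qquad D=\lambda_-\det X,\qquad X=W-\tilde L/\lambda_- , \label{X}
\end{equation}
and $\mathrm{Im}\,X=\mathrm{Im}\,W$ is positive definite. For $\lambda_-=0$ the matrix $L$ is semidefinite, so either $L=0$ or $\mathrm{Im}(-D/\lambda_0)>0$. In all cases $D\neq0$, and
\begin{equation}
\|R\|\leqslant\frac{|\kappa|^{1-2w}}{c_0\,\mathrm{Im}\,E} . \label{bound}
\end{equation}
The bound follows from (\ref{X}) and extends to $\lambda_-=0$ by continuity.

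Now let the field be in equilibrium at temperature $T>0$ with chemical potential $\mu$. With symmetric ordering of the current operator, a mode of energy $\varepsilon$ contributes with the weight
\begin{equation}
n_F(\varepsilon)-\frac12=T\sum_{n=-\infty}^{\infty}\frac1{E_n-\varepsilon},\qquad
E_n=\mu+i\omega_n,\quad\omega_n=\pi(2n+1)T,
\end{equation}
where $n_F(\varepsilon)=[e^{(\varepsilon-\mu)/T}+1]^{-1}$ and the sum is taken symmetrically. The expectation values are then decomposed as
\begin{equation}
\langle j_\nu\rangle=\langle j_\nu\rangle_{\rm reg}+\langle j_\nu\rangle_{\rm b},\qquad
\langle j_\nu\rangle_{\rm b}=\frac{eqT}{4\pi^2r}\sum_n\int_{-\infty}^\infty dk\,\tr[V_\nu\Delta G(r,r)]_{E=E_n} . \label{dec}
\end{equation}
Here $\nu=0,r,\phi,z$, and $j_0$ is the charge density. The first term is the result for the regular condition. By (\ref{bound}), the second term converges absolutely for $r>0$, with an exponentially decaying integrand, and needs no renormalization.

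In the radial representation $V_\phi$ interchanges $u$ and $v$, and $V_r$ maps $(u,v)$ to $(iv,-iu)$. From $B^2=1+2EB/\kappa$ and $B\tau_1B=2kB/\kappa-\tau_1$ we obtain $Y^TV_rY=0$ and
\begin{align}
Y^TY&=\kappa^{2w+1}r\left[K_+^2+K_-^2+2EK_-^2B/\kappa\right],\notag\\
Y^TV_\phi Y&=2\kappa^{2w+1}rK_+K_-B,\notag\\
Y^TV_zY&=\kappa^{2w+1}r\left[2kK_-^2B/\kappa-(K_+^2+K_-^2)\tau_1\right]. \label{YVY}
\end{align}
In particular, there is no radial current. The traces needed for the other components are
\begin{gather}
\tr R=-\frac2D(\lambda_0-\lambda_-\kappa^{2w-1}E),\qquad
\tr(R\tau_1)=-\frac2D(\lambda_1+\lambda_-\kappa^{2w-1}k),\notag\\
\tr(RB)=-\frac{2}{\kappa D}(s+\lambda_-\kappa^{2w+1}). \label{traces}
\end{gather}
All three components take the form
\begin{equation}
\langle j_\nu\rangle_{\rm b}=-\mathcal A\,T\sum_n\int_{-\infty}^\infty dk\,
\frac{\kappa^{2w+1}F_\nu}{D}\bigg|_{E=E_n},\qquad
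\mathcal A=\frac{eq}{\pi^3}\cos(\pi w), \label{main}
\end{equation}
with the functions $F_\nu$ given in the next three sections. No restriction on $\mu$ has been used.

\section{Charge density}
\label{sec:Charge}

We first recall the regular part. With $b_n=\sqrt{m^2-E_n^2}$, $\mathrm{Re}\,b_n>0$, and $s_l=\sin(\pi l/q)$, the result of \cite{Moha15} is
\begin{align}
\langle j_0\rangle_{\rm reg}=\langle j_0\rangle_{\rm M}-\frac{eT}{\pi r}\sum_nE_n\bigg[&\sum_{l=1}^{[q/2]}(-1)^l\cot(\pi l/q)\cos(2\pi l\alpha_0)e^{-2rb_ns_l}\notag\\
&+\frac q\pi\int_0^\infty dy\,\frac{h(y)\tanh y\;e^{-2rb_n\cosh y}}{\cosh(2qy)-\cos(q\pi)}\bigg]. \label{j0reg}
\end{align}
Here $\langle j_0\rangle_{\rm M}$ is the charge density of the free gas in Minkowski spacetime, and
\begin{equation}
h(y)=\sum_{\sigma=\pm1}\cos[(1/2+\sigma\alpha_0)q\pi]\sinh[(1-2\sigma\alpha_0)qy].
\end{equation}
In \cite{Moha15} this was derived for $|\mu|<m$. For $T>0$, both the mode sum and the right-hand side of (\ref{j0reg}) are analytic in $\mu$ near the real axis. The formula therefore holds for all real $\mu$, and by continuity for $m=0$ as well.

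Combining (\ref{YVY}) and (\ref{traces}), we find that the part induced by the boundary condition is given by (\ref{main}) with
\begin{equation}
F_0=\lambda_0(K_+^2+K_-^2)+\frac E{\kappa^2}\left[2sK_-^2+\lambda_-\kappa^{2w+1}(K_-^2-K_+^2)\right]. \label{F0}
\end{equation}
The substitution $(E,k)\to(-E,-k)$ shows that the charge density changes sign under
\begin{equation}
(\mu,\lambda_0,\lambda_1)\to(-\mu,-\lambda_0,-\lambda_1). \label{Conj}
\end{equation}
It is thus odd in $\mu$ for all boost invariant conditions. We will see that it is not odd in general.

For the irregular condition the integrand in (\ref{main}) reduces to $-E(K_-^2-K_+^2)$. The integration over $k$ can be done by using the formulas \cite{Grad}
\begin{gather}
K_\nu(x)K_{\nu'}(x)=2\int_0^\infty dy\,K_{\nu-\nu'}(2x\cosh y)\cosh[(\nu+\nu')y],\notag\\
\int_{-\infty}^\infty dk\,K_0(x\sqrt{k^2+b^2})=\frac\pi xe^{-xb}. \label{KK}
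\end{gather}
This gives
\begin{equation}
\langle j_0\rangle_{\rm b}^{\rm irr}=-\frac{2\pi\mathcal AT}{r}\sum_nE_n\int_0^\infty dy\,\tanh y\,\sinh(2wy)\,e^{-2rb_n\cosh y}. \label{j0irr}
\end{equation}
There is a simple check for $q=1$, when $\alpha_0=w-1/2$ and $h(y)=2\sin(\pi\alpha_0)\cosh y\sinh(2\alpha_0y)$. In that case the sum of (\ref{j0reg}) and (\ref{j0irr}) coincides with (\ref{j0reg}) continued from $\alpha_0$ to $\alpha_0+1$. This is what one expects, since the continuation takes $w_{-1/2}$ through zero to the value $w$ while keeping $\xi=0$ in that partial wave.

For the chiral conditions, $D=-2\kappa^{2w-1}(E-\chi k)$ and
\begin{equation}
\langle j_0\rangle_{\rm b}^{\chi}=\frac{\mathcal AT}2\sum_n\int_{-\infty}^\infty dk\left[\frac{\kappa^2(K_+^2+K_-^2)}{E_n-\chi k}+2E_nK_-^2\right]. \label{j0chi}
\end{equation}
For $m>0$ the zero $E=\chi k$ is a gapless bound state. Its wave function is $Y\eta_0$, where $\tau_1\eta_0=-\chi\eta_0$ and $\kappa=m$, and it satisfies $V_z\psi=\chi\psi$. Its normalized transverse profile does not depend on $k$:
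\begin{equation}
\rho(r)=\frac{qm^2}{\pi^2}\cos(\pi w)\left[K_{1/2+w}^2(mr)+K_{1/2-w}^2(mr)\right]. \label{rho}
\end{equation}
All other states have $|E|\geqslant m$, and the charge density vanishes at $\mu=0$. Consequently, for $|\mu|<m$ and low temperatures,
\begin{equation}
\langle j_0\rangle^\chi=\frac{e\mu}{2\pi}\rho(r), \label{lowT}
\end{equation}
up to terms suppressed by $e^{-(m-|\mu|)/T}$. For the regular condition the whole density is suppressed by this factor.

Let us turn to the asymptotics for a general condition, beginning with points near the string. We assume that $w>0$ and $\lambda_-\neq0$, and keep $T$ and $\mu$ fixed. Subtracting the integrand of the irregular case, we have identically
\begin{equation}
\frac{\kappa^{2w+1}F_0}D+E(K_-^2-K_+^2)=\frac{\kappa^{2w+1}}{D}\left[\lambda_0(K_+^2+K_-^2)+\frac{2Es}{\kappa^2}K_+^2\right]+\frac{\lambda_+E}{D}(K_-^2-K_+^2). \label{sub}
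\end{equation}
After the rescaling of $\omega_n$ and $k$ by $1/r$, the sum over $n$ becomes an integral as $r\to0$. In this limit $D$ can be replaced by $-\lambda_-\kappa^{4w}$ and the last term drops out. The limit can be taken under the integral sign, because the rescaled integrand decays exponentially and is bounded near the origin by a multiple of $x^{-4w}$, $x=|\kappa|r$, which is integrable in the plane. Averaging over directions in the plane $(\omega,k)$ replaces $Es$ by $-\lambda_0\kappa^2/2$, and the square brackets become $\lambda_0K_-^2$. With the formula \cite{Grad}
\begin{equation}
\int_0^\infty dx\,x^{a-1}K_\nu(x)K_{\nu'}(x)=\frac{2^{a-3}}{\Gamma(a)}\prod_{\sigma,\sigma'=\pm1}\Gamma\Big(\frac{a+\sigma\nu+\sigma'\nu'}2\Big) \label{Mellin}
\end{equation}
we arrive at
\begin{equation}
\langle j_0\rangle\approx\mathcal A\,\frac{\lambda_0}{\lambda_-}\,\frac{\Gamma^2(3/2-w)}{2^{1+2w}(1-w)}\,r^{2w-3},\qquad r\to0. \label{j0near}
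\end{equation}
The parts (\ref{j0reg}) and (\ref{j0irr}) are subleading, since they grow no faster than $r^{2w-1}$ and $r^{-1-2w}$, respectively. The term (\ref{j0near}) does not depend on $T$ and $\mu$, and so describes vacuum polarization. For $\lambda_0\neq0$ the density is nonzero at $\mu=0$, and its singularity is not integrable.

At large distances we use the fact that $\mathrm{Re}\,\kappa$ increases strictly with $|k|$ and $|\omega_n|$. The leading contribution to (\ref{main}) comes from $n=0,-1$ and small $k$, where $D\neq0$. Laplace's method gives, for all three components,
\begin{equation}
\langle j_\nu\rangle_{\rm b}=-\frac{eqT\cos(\pi w)}{(\pi r)^{3/2}}\,
\mathrm{Re}\left\{\frac{b_0^{2w+1/2}e^{-2rb_0}}{D(E_0,0)}\left[P_\nu+O(1/r)\right]\right\}. \label{far}
\end{equation}
Here $P_\nu$ is the value of $F_\nu$ at $E=E_0$, $k=0$, with $K_\pm$ replaced by 1. For the charge density,
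\begin{equation}
P_0=2m(\lambda_0m+\lambda_3E_0)/b_0^2 .
\end{equation}
For $q<2$ the string-induced part of (\ref{j0reg}) is of order $r^{-5/2}|e^{-2rb_0}|$ \cite{Moha15}. If $P_0\neq0$, the amplitude of (\ref{far}) exceeds it by one power of $r$. At high temperatures and fixed $r$, the bound (\ref{bound}) shows that all the $\langle j_\nu\rangle_{\rm b}$ are suppressed by $e^{-2\pi rT}$, up to powers of $T$.

We now consider the total charge per unit length. In view of (\ref{j0near}), the meaningful quantity is the difference between two equilibrium states, $(T,\mu)$ and $(T',\mu')$. Its convergence depends on the spectrum at large $|k|$. Put $E=xk$ with real $x$. Uniformly for small $x$, the leading term of $D$ as $|k|\to\infty$ is
\begin{equation}
D\approx\begin{cases}
-\lambda_-(1-x^2)^{2w}|k|^{4w},&w>0,\ \lambda_-\neq0,\\
-2\,\sgn(k)(\lambda_0x+\lambda_1)(1-x^2)^{w-1/2}|k|^{2w},&w>0,\ \lambda_-=0,\\
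\lambda_+-\lambda_--2\,\sgn(k)(\lambda_0x+\lambda_1)(1-x^2)^{-1/2},&w=0.
\end{cases} \label{Dlarge}
\end{equation}
We call a condition nondegenerate if this term is nonzero at $x=0$ for both signs of $k$. This means that $(\lambda_-,\lambda_1)\neq(0,0)$ for $w>0$, and that $|\lambda_+-\lambda_-|\neq2|\lambda_1|$ for $w=0$. For such a condition there is an $x_0>0$ such that, for large $|k|$, the interval $|E|\leqslant x_0|k|$ is free of spectrum.

The difference of the Fermi functions, $\Delta n=n_F-n_F'$, is analytic near the real axis and decays exponentially along it. The difference of the sums in (\ref{dec}) is obtained by the replacement
\begin{equation}
T\sum_n\Delta G(E_n)-T'\sum_n\Delta G(E_n')=\oint\frac{dE}{2\pi i}\,\Delta n(E)\,\Delta G(E), \label{contour}
\end{equation}
where the contour encircles the real axis counterclockwise along $\mathrm{Im}\,E=\pm\delta$, with $0<\delta<\pi\min(T,T')$. At a distance $\delta$ from the spectra the trace norm of $\Delta G$ is at most $4/\delta$, since its rank is at most two. For large $|k|$ the contour splits into two loops in the region $|\mathrm{Re}\,E|\geqslant x_0|k|-\delta$, where $\Delta n$ is exponentially small. The integrals over $r$, $E$ and $k$ then converge absolutely, and the radial one can be done first.

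From (\ref{R}) and (\ref{D}) one has $d\ln D=\tr(R\,dW)$. Together with (\ref{dW}) this gives
\begin{equation}
\int_0^\infty dr\,\tr\Delta G(r,r)=\partial_E\ln D,\qquad
\int_0^\infty dr\,\tr[V_z\Delta G(r,r)]=-\partial_k\ln D . \label{Tr}
\end{equation}
For the charge induced by a nondegenerate condition we obtain
\begin{equation}
Q_{\rm b}(T,\mu)-Q_{\rm b}(T',\mu')=e\int_{-\infty}^\infty\frac{dk}{2\pi}\oint\frac{dE}{2\pi i}\,\Delta n(E)\,\partial_E\ln D . \label{Q}
\end{equation}
For the irregular and chiral conditions, $\partial_E\ln D$ is a rational function of $E$ and the density vanishes at $\mu'=0$. Evaluating the residues, we find
\begin{equation}
Q_{\rm b}^{\rm irr}=2ew\,n_1,\qquad Q_{\rm b}^\chi=\frac{e\mu}{2\pi}-e\left(\frac12-w\right)n_1 , \label{Qex}
\end{equation}
where
\begin{equation}
n_1=\int_{-\infty}^\infty\frac{dk}{2\pi}\left[n_F(\sqrt{k^2+m^2})+n_F(-\sqrt{k^2+m^2})-1\right]
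\end{equation}
is the net density of a one-dimensional Dirac gas.

\section{Azimuthal current}
\label{sec:Azim}

The regular part of the azimuthal current \cite{Moha15}, extended to all $\mu$ by the same analyticity argument, is
\begin{align}
\langle j_\phi\rangle_{\rm reg}=-\frac{eT}{2\pi r^2}\sum_n\bigg[&\sideset{}{'}\sum_{l=1}^{[q/2]}(-1)^l\sin(2\pi l\alpha_0)\frac{p(2rb_ns_l)}{s_l^2}\notag\\
&+\frac q\pi\int_0^\infty dy\,\frac{g(y)}{\cosh(2qy)-\cos(q\pi)}\frac{p(2rb_n\cosh y)}{\cosh^2y}\bigg]. \label{j2reg}
\end{align}
Here $p(x)=(1+x)e^{-x}$, the prime halves the term $l=q/2$ when it is present, and
\begin{equation}
g(y)=\sum_{\sigma=\pm1}\sigma\cos[(1/2+\sigma\alpha_0)q\pi]\cosh[(1-2\sigma\alpha_0)qy].
\end{equation}
From (\ref{YVY}) and (\ref{traces}) we get $F_\phi=2(s+\lambda_-\kappa^{2w+1})K_+K_-/\kappa$. The part induced by the boundary condition can then be written as
\begin{equation}
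\langle j_\phi\rangle_{\rm b}=2\mathcal AT\sum_n\int_{-\infty}^\infty dk\,\kappa K_+K_-\,Z,\qquad
Z=\frac{s+\lambda_-\kappa^{2w+1}}{2s+\lambda_-\kappa^{2w+1}-\lambda_+\kappa^{1-2w}} . \label{j2}
\end{equation}
It is invariant under (\ref{Conj}). In particular, it is even in $\mu$ for the boost invariant conditions.

For the irregular condition $Z=1$, and for the chiral ones $Z=1/2$. When $Z$ is constant, the first formula in (\ref{KK}) and the $x$-derivative of the second give
\begin{equation}
\langle j_\phi\rangle_{\rm b}=\frac{\pi\mathcal ATZ}{r^2}\sum_n\int_0^\infty dy\,\frac{\cosh(2wy)}{\cosh^2y}\,p(2rb_n\cosh y). \label{j2irr}
\end{equation}
Thus, for any $m$, $T$ and $\mu$, the azimuthal current for a chiral condition is the arithmetic mean of the regular and irregular currents. For $q=1$ one has $g(y)=-2\sin(\pi\alpha_0)\cosh y\cosh(2\alpha_0y)$. Adding (\ref{j2irr}) with $Z=1$ to (\ref{j2reg}) again reproduces the continuation $\alpha_0\to\alpha_0+1$.

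Near the string, let $w>0$ and let the condition be nondegenerate. As $|\kappa|\to\infty$ along the Matsubara frequencies, $Z$ tends uniformly to a constant $Z_\infty$. This constant is 1 for $\lambda_-\neq0$. For $\lambda_-=0$ it is $1/2$, because then $\lambda_0\lambda_1\neq0$ and $|s/\kappa|$ is bounded away from zero. The rescaling used above and (\ref{Mellin}) lead to
\begin{equation}
\langle j_\phi\rangle_{\rm b}\approx Z_\infty\frac{eq(1-4w^2)}{4\pi^2r^3},\qquad r\to0. \label{j2near}
\end{equation}
This is of the same order as the regular vacuum current, so the boundary condition changes the leading singularity. At large distances the current is given by (\ref{far}) with $P_\phi=2(\lambda_0E_0+\lambda_3m+\lambda_-b_0^{2w+1})/b_0$.

\section{Axial current}
\label{sec:Axial}

For the regular condition the axial current vanishes \cite{Moha15}. The whole of $\langle j_z\rangle$ is therefore given by (\ref{main}), with
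\begin{equation}
F_z=-\lambda_1(K_+^2+K_-^2)+\frac k{\kappa^2}\left[2sK_-^2+\lambda_-\kappa^{2w+1}(K_-^2-K_+^2)\right]. \label{Fz}
\end{equation}
If $\lambda_1=0$, the integrand is odd in $k$ and the current vanishes. If $\lambda_1\neq0$, it does not vanish identically, as is seen from (\ref{far}) with $P_z=-2\lambda_1$. The behavior near the string for $w>0$, $\lambda_-\neq0$ is found in the same way as for the charge density, with the average of $ks$ equal to $\lambda_1\kappa^2/2$. The result is (\ref{j0near}) with $\lambda_0$ replaced by $-\lambda_1$.

Since this vacuum term is not integrable, we again compare two equilibrium states. Define the change in the total current by
\begin{equation}
\Delta I=\phi_0\int_0^\infty dr\,r\left[\langle j_z\rangle_{T,\mu}-\langle j_z\rangle_{T',\mu'}\right].
\end{equation}
We will show that, for all $m\geqslant0$, all $T,T'>0$ and all real $\mu,\mu'$,
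\begin{equation}
\Delta I=N\frac{e}{2\pi}(\mu-\mu'), \label{rule}
\end{equation}
where
\begin{equation}
N=\begin{cases}
-\sgn(\lambda_0\lambda_1),&w>0,\ \lambda_-=0,\ \lambda_1\neq0,\\
-\sgn(\lambda_0\lambda_1),&w=0,\ |\lambda_+-\lambda_-|<2|\lambda_1|,\\
0,&\text{otherwise}.
\end{cases} \label{N}
\end{equation}
In the first two cases $\lambda_0\neq0$ by (\ref{quadric}). The only conditions excluded are those on the transition surface $|\lambda_+-\lambda_-|=2|\lambda_1|\neq0$ at $w=0$.

For $\lambda_1=0$ there is nothing to prove. All the remaining conditions are nondegenerate, so (\ref{contour}) and (\ref{Tr}) apply and give
\begin{equation}
\Delta I=-e\int_{-\infty}^\infty\frac{dk}{2\pi}\oint\frac{dE}{2\pi i}\,\Delta n(E)\,\partial_k\ln D . \label{I1}
\end{equation}
The integrand is a total derivative in $k$, and we need a continuous branch of the phase of $D$ for $\mathrm{Im}\,E>0$. For $\lambda_-\neq0$, both eigenvalues of the matrix $X$ in (\ref{X}) lie in the upper half-plane, and we define $\vartheta(E,k)\in(0,2\pi)$ as the sum of their arguments. For $\lambda_-=0$ we put $\vartheta=\arg(-D/\lambda_0)\in(0,\pi)$. In both cases $\vartheta$ is continuous and differs from $\arg D$ by a constant.

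We integrate (\ref{I1}) over $|k|\leqslant K$ and then shrink the contour to the real axis, where $\ln D$ has only logarithmic singularities. Since $D(E^*,k)=D^*(E,k)$, the contributions of $\ln|D|$ cancel, and
\begin{equation}
\Delta I=\frac e{2\pi^2}\lim_{K\to\infty}\int_{-\infty}^\infty dE\,\Delta n(E)\left[\vartheta(E+i0,K)-\vartheta(E+i0,-K)\right]. \label{I2}
\end{equation}
The phase is bounded, so the limit can be taken under the integral sign.

For fixed real $E$ and large $|k|$, the function $D$ is real and nonzero. If $\lambda_-=0$, then $\vartheta/\pi=[1+\sgn(\lambda_0D)]/2$. If $\lambda_-\neq0$, the matrix $X$ is Hermitian and $\vartheta/\pi$ is the number of its negative eigenvalues. We have $\det X=D/\lambda_-$, and
\begin{equation}
\tr X=2E\kappa^{2w-1}-2\lambda_0/\lambda_-\to-2\lambda_0/\lambda_-,\qquad|k|\to\infty .
\end{equation}
The number of negative eigenvalues is therefore 1 for $D/\lambda_-<0$ and $1+\sgn(\lambda_0\lambda_-)$ for $D/\lambda_->0$. The second alternative does not occur if $\lambda_0=0$. Indeed, for $w>0$ it is excluded by (\ref{Dlarge}), and for $w=0$ the limit of $X$ is traceless and invertible. In all cases, for large $|k|$,
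\begin{equation}
\frac\vartheta\pi=\mathrm{const}+\frac12\,\sgn(\lambda_0)\,\sgn(D),
\end{equation}
with the same constant for both signs of $k$. The square brackets in (\ref{I2}) thus tend to $\pi N$, where
\begin{equation}
N=\frac12\,\sgn(\lambda_0)\left[\sgn D(E,+\infty)-\sgn D(E,-\infty)\right].
\end{equation}
By (\ref{Dlarge}) at $x=0$, this number is independent of $E$ and equals (\ref{N}). Finally, $\int dE\,\Delta n=\mu-\mu'$ for any two temperatures, which completes the derivation of (\ref{rule}).

In terms of the potential $\mu/e$, the string has the conductance $Ne^2/(2\pi)$. For $w>0$, a nonzero value requires $U$ to have the eigenvalue 1. These are the conditions with $Z_\infty=1/2$ in (\ref{j2near}). For half-integer flux no tuning is needed, since $N=\pm1$ on the open subset $|t_1|>|\cos\theta|$ of $U(2)$. For $|E|<m$ the phase $\vartheta$ jumps by $\pm\pi$ when a bound state crosses the energy $E$. Hence $N$ is the net number of right-moving bound state branches, as for the edge states in \cite{Grub06}. Formula (\ref{rule}) shows that the scattering states add nothing to this value, even at high temperatures or for $|\mu|>m$.

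For the chiral conditions $N=\chi$, and the local density is
\begin{equation}
\langle j_z\rangle^\chi=\chi\frac{\mathcal AT}2\sum_n\int_{-\infty}^\infty dk\,\frac{\kappa^2(K_+^2+K_-^2)}{E_n-\chi k}. \label{jzchi}
\end{equation}
It vanishes at $\mu=0$, so the total current is $\chi e\mu/(2\pi)$. For $|\mu|<m$ and low temperatures the current is carried by the bound state, and its density is $\chi$ times (\ref{lowT}).

The massless field provides a direct check of (\ref{rule}) in a case with no bound states. For $m=0$ one has $\kappa^2/(E-\chi k)=-(E+\chi k)$, and $b_n=\omega_n-i\mu$ for $n\geqslant0$. Summing a geometric series, we find
\begin{equation}
T\sum_nE_ne^{-xb_n}=S'(x),\qquad S(x)=\frac{T\sin(\mu x)}{\sinh(\pi Tx)} .
\end{equation}
With the help of (\ref{KK}), the density (\ref{jzchi}) becomes
\begin{equation}
\langle j_z\rangle^\chi=-\chi\frac{\pi\mathcal A}r\int_0^\infty dy\,\cosh(2wy)\,S'(2r\cosh y). \label{jzm0}
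\end{equation}
The profile depends on the temperature, but its radial integral involves only $S(0)=\mu/\pi$:
\begin{equation}
\phi_0\int_0^\infty dr\,r\,\langle j_z\rangle^\chi=\chi\frac{e\mu}{\pi^2}\cos(\pi w)\int_0^\infty dy\,\frac{\cosh(2wy)}{\cosh y}=\chi\frac{e\mu}{2\pi} .
\end{equation}

It remains to indicate how a core can produce a chiral condition. For massless fields, coupling to a chiral mode on the defect is known to change the boundary condition at long distances \cite{Herz26,Zhon26}. The same mechanism works for a massive field on the cone. Let the core carry a mode with amplitude $\zeta$ and dispersion $E=\chi k$, coupled to the regular boundary value by
\begin{equation}
(E-\chi k)\zeta=g_0\sqrt C\,\eta_0^\dagger\xi,\qquad\eta=-g_0\zeta\eta_0/\sqrt C ,
\end{equation}
where $g_0$ is real, $\tau_1\eta_0=-\chi\eta_0$ and $\eta_0^\dagger\eta_0=1$. The second relation ensures that the coupling cancels the boundary term in (\ref{Green}). Eliminating $\zeta$, we get (\ref{BC}) with $\lambda_+=E-\chi k$, $\lambda_-=0$ and $L=-g_0^2(1-\chi\tau_1)/2$. The derivation of (\ref{DG}) is unchanged, and now
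\begin{equation}
D=(E-\chi k)(1+g_0^2\kappa^{2w-1}).
\end{equation}
Outside the core, the densities are those of the chiral condition with the additional factor $g_0^2/(g_0^2+\kappa^{1-2w})$ in the integrand of (\ref{main}). This factor is bounded by 1 in modulus and tends to 1 as $g_0\to\infty$. The chiral condition is thus the strong mixing limit of a string with a core mode of the kind considered in \cite{Witt85}. As for such strings, the anomaly associated with $N\neq0$ has to be cancelled by other fields if the electromagnetic field is made dynamical.

\section{Conclusion}
\label{sec:Conc}

We have found the charge and current densities of a Dirac field in thermal equilibrium around an idealized cosmic string, for every static self-adjoint boundary condition that is uniform along the string. For $2|\alpha_0|\leqslant1-1/q$ the condition is unique. For $2|\alpha_0|>1-1/q$ there is the four-parameter family (\ref{BC}). The densities are then the sums of the regular parts of \cite{Moha15} and the terms (\ref{main}), with the components specified by (\ref{F0}), (\ref{j2}) and (\ref{Fz}). These expressions hold for any mass, positive temperature and chemical potential, and they include the bound states.

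The charge density is odd, and the azimuthal current is even, under the simultaneous reversal of $\mu$, $\lambda_0$ and $\lambda_1$. For a generic condition with $w>0$ the vacuum acquires a charge density with the nonintegrable singularity (\ref{j0near}). The difference of the total charges in two equilibrium states is nevertheless finite for nondegenerate conditions, and is given by (\ref{Q}). For the irregular and chiral conditions it takes the closed form (\ref{Qex}). The chiral conditions bind a gapless mode, which keeps the charge density finite at low temperatures for $|\mu|<m$. The boundary condition also changes the coefficient of the $r^{-3}$ singularity of the azimuthal current. At high temperatures all the contributions induced by the boundary condition are exponentially small at a fixed distance from the string.

The axial current is absent for the regular condition and is present precisely when $\lambda_1\neq0$. Its local density depends on all the parameters of the problem. Its total value, counted from a reference equilibrium state, obeys the exact rule (\ref{rule}), with the integer (\ref{N}), and does not depend on the temperature or on the mass. The rule covers all boundary conditions except the transition surface at half-integer flux, where the local expressions still hold.

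\end{document}
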